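\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{amscd}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\title[Genus 8 Nikulin surfaces and symmetric matrices]{Inversion of symmetric matrices and rationality of the moduli of genus 8 Nikulin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives explicit equations for the K3 double cover of a general Nikulin surface of genus $8$, and deduces from them a short proof that the moduli space of these surfaces is rational. The ground field $k$ is algebraically closed of characteristic zero.

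A Nikulin surface of genus $g$ is a K3 surface with a primitive, big and nef class of degree $2g-2$, orthogonal to eight disjoint smooth rational curves whose sum is divisible by two. The lattices and the moduli of these surfaces are described in \cite{vGS, GS}. Unirationality results for $g \leq 7$ are due to Farkas and Verra \cite{FV, FV1}, and the additional components occurring in odd genus are studied in \cite{KLV}. Our subject is the following theorem of Verra \cite{V}.

\medskip \noindent
THEOREM I. {\it Nikulin surfaces of genus $8$ have a rational moduli space $\mathcal F^N_8$.}
\medskip

The only earlier proof we know is the original one. It places the surface in the Grassmannian $G(1,4)$ by means of the Mukai bundle. A family of rational sextics in $G(1,4)$ is constructed from the secant cubic of a rational normal quartic. Each general sextic lies on a smooth quintic Del Pezzo threefold, and the eight curves are found on a singular scroll in this threefold.

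We work instead on the double cover, which turns out to be a complete intersection. Let $X$ be a symmetric $3 \times 3$ matrix and let $X^\#$ be its adjugate. Restricting the quadratic form $u^tXu$ to the conic $u^tu = 0$, we obtain a binary quartic $q_X$. Let $V_n$ be the space of binary forms of degree $n$. To a pair $(a,b) \in V_4^* \oplus V_8^*$ we attach the equations
\begin{equation} \label{eq:Y}
\tr X = a(q_X), \qquad \tr X^\# = a(q_{X^\#}), \qquad \det X = b(q_X\, q_{X^\#}).
\end{equation}
They have degrees $1$, $2$, $3$ on the space $\mathbf P^5$ of symmetric matrices.

\medskip \noindent
THEOREM II. {\it
\begin{itemize}
\item[$\circ$] For general $(a,b)$ the equations \eqref{eq:Y} define a K3 surface, on which $X \mapsto X^{-1}$ induces a symplectic involution. The minimal resolution of the quotient is a Nikulin surface of genus $8$.
\item[$\circ$] A general Nikulin surface of genus $8$ arises in this way, from a pair $(a,b)$ which is unique up to the action of $\SO(3) \cong \PGL(2)$.
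\end{itemize}}
\medskip

In Section 3 we check smoothness, by Bertini's theorem at $a = 0$. In Section 4 we see that the involution is symplectic, by comparing two signs. In Section 5 we recover $(a,b)$ from the Nikulin surface. Diagonalizing $a$ then identifies $\mathcal F^N_8$ birationally with the quotient of a vector space by the rotation group of the cube, and Theorem I follows. No Mukai theory and no geometry of $G(1,4)$ is needed. Apart from textbook material we use only the two general facts recalled in Section 2, and no result of \cite{V}.

From \cite{V} we keep the plan of mapping a $14$-dimensional family modulo $\PGL(2)$ injectively to $\mathcal F^N_8$ and then comparing dimensions. Describing Nikulin surfaces by equations for their double covers is the method of \cite[\S 3]{vGS}, where lower degrees are treated. The map $X \mapsto X^\#$ is the classical Cremona involution of the theory of complete conics. The first two equations in \eqref{eq:Y} define a quadric threefold containing a rational normal quartic, and the blow-up of this curve is a Fano threefold of degree $28$. Its relation to the Cremona involution appears in \cite{P}, and its automorphisms are studied in \cite{Ma}. Finally, the rationality of $(V_4 \oplus V_8)/\PGL(2)$ is a case of a theorem of Katsylo \cite{K}. We prove it directly by the usual slice and no-name methods, cf.\ \cite{BK, B}.

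\section{Notations and preliminary results}

We regard a {\it Nikulin surface of genus $8$} as a triple $(S, \mathcal L, \mathcal M)$, where:
\begin{enumerate}
\item $S$ is a K3 surface and $\mathcal L = \mathcal O_S(L)$ is primitive and nef, with $L^2 = 14$;
\item $\mathcal M = \mathcal O_S(M)$ and $2M \sim N := N_1 + \dots + N_8$, the $N_i$ being disjoint smooth rational curves;
\item $LM = 0$.
\end{enumerate}
The next two results are usually stated over $\mathbf C$. They hold over $k$ by the Lefschetz principle.

\begin{theorem} \label{moduli}
The coarse moduli space $\mathcal F^N_8$ of these triples is irreducible of dimension $11$.
\end{theorem}

This follows from the theory of lattice polarized K3 surfaces and holds in every even genus. See \cite{D, vGS, GS} and the summary in \cite[\S 2]{KLV}.

\begin{theorem} \label{nikulin}
Let $\iota \neq \mathrm{id}$ be an involution of a K3 surface $Y$ which is symplectic, that is, preserves a nonzero regular $2$-form. Then $\iota$ has exactly eight fixed points. If $\epsilon: \tilde Y \to Y$ is their blow-up, then $S := \tilde Y/\iota$ is a K3 surface. The quotient map $\pi: \tilde Y \to S$ is branched on eight disjoint smooth rational curves, the images of the exceptional curves.
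\end{theorem}

See \cite[\S 5]{N} and \cite[\S 1]{vGS}. As for any double cover, the branch divisor $N$ satisfies $N \sim 2M$, where $\pi_*\mathcal O_{\tilde Y} = \mathcal O_S \oplus \mathcal O_S(-M)$.

Let $E$ be the space of symmetric $3 \times 3$ matrices, $E_0$ its subspace of traceless matrices and $\mathbf P^5 := \mathbf PE$. We have
\begin{equation} \label{eq:adj}
XX^\# = (\det X) I, \qquad \det X^\# = (\det X)^2, \qquad (X^\#)^\# = (\det X) X.
\end{equation}
The entries of $X^\#$ generate the ideal of the Veronese surface
$$
Z := \lbrace [vv^t] \ : \ [v] \in \mathbf P^2 \rbrace \subset \mathbf P^5,
$$
and $\det X$ belongs to this ideal. The group $G := \SO(3)$ acts on $E$ by $X \mapsto gXg^t$. This action preserves trace and determinant, and it commutes with $X \mapsto X^\#$.

Moreover $G$ is the automorphism group of the conic $C := \lbrace u_1^2 + u_2^2 + u_3^2 = 0 \rbrace$. We set
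$$
V_{2d} := H^0(\mathcal O_C(d)).
$$
This is the space of binary forms of degree $2d$, an irreducible and self-dual representation of $G$ of dimension $2d+1$. For $X \in E$ let $q_X \in V_4$ be the restriction of $u^tXu$ to $C$. The map $X \mapsto q_X$ is equivariant with kernel $kI$, so it restricts to an isomorphism $E_0 \cong V_4$.

\section{Sextic K3 surfaces and symmetric matrices}

For $(a,b) \in V_4^* \oplus V_8^*$ we put
$$
\ell_a(X) := \tr X - a(q_X), \qquad F_b(X) := \det X - b(q_X\, q_{X^\#}).
$$
Imposing the equations \eqref{eq:Y} one at a time, we obtain the subschemes of $\mathbf P^5$
$$
P_a := \lbrace \ell_a(X) = 0 \rbrace, \quad Q_a := P_a \cap \lbrace \ell_a(X^\#) = 0 \rbrace, \quad Y_{a,b} := Q_a \cap \lbrace F_b(X) = 0 \rbrace.
$$
Since $\ell_a(I) = 3$, the first is a hyperplane. The forms $\ell_a(X^\#)$ and $F_b(X)$ are in the ideal of $Z$, so we have the equalities of schemes
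\begin{equation} \label{eq:B}
B_a := Z \cap P_a = Z \cap Q_a = Z \cap Y_{a,b}.
\end{equation}
The curve $B_a$ is the Veronese image of the conic $C_a := \lbrace \ell_a(vv^t) = 0 \rbrace$. If $C_a$ is smooth, then $B_a$ is a rational normal quartic spanning $P_a$.

\begin{definition} \label{U}
$\mathbb U$ is the set of pairs $(a,b)$ with $b \neq 0$ such that:
\begin{enumerate}
\item[(i)] $C_a$, $Y_{a,b}$ and $Q_a$ are smooth, of dimensions $1$, $2$ and $3$;
\item[(ii)] the following linear map is injective:
$$
\rho_a: k \oplus V_8^* \to H^0(\mathcal O_{Q_a}(3)), \qquad (\lambda, \beta) \mapsto \lambda \det X - \beta(q_X\, q_{X^\#}).
$$
\end{enumerate}
\end{definition}

These conditions define a $G$-invariant open subset of $V_4^* \oplus V_8^*$.

\begin{proposition} \label{nonempty}
$\mathbb U$ is not empty.
\end{proposition}

\begin{proof}
We take $a = 0$. Then $C_0 = C$. Since $2 \tr X^\# = (\tr X)^2 - \tr (X^2)$, the threefold $Q_0$ is the smooth quadric $\tr (X^2) = 0$ of $\mathbf PE_0$. On $Q_0$ both $X$ and $X^\#$ are traceless.

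The map $\rho_0$ is equivariant, and $k$ and $V_8^*$ are non-isomorphic irreducible representations. So it is injective as soon as it is nonzero on each summand. Let $\zeta$ be a primitive cube root of $1$ and consider the point $X = \mathrm{diag}(1, \zeta, \zeta^2)$ of $Q_0$. We have $\det X \neq 0$. Also $q_X\, q_{X^\#} \neq 0$, because it is a product of nonzero binary forms. This proves (ii).

We claim that the image of $\rho_0$ defines a linear system on $Q_0$ with base scheme $B_0$. At every point of $Q_0$ we have $q_X \neq 0$, so multiplication by $q_X$ is an injective map $E_0 \cong V_4 \to V_8$. Thus the nine coefficients of $q_X\, q_{X^\#}$ are obtained from the five coordinates of $X^\# \in E_0$ by applying a matrix which has rank five at every point. Hence the two sets generate the same ideal sheaf on $Q_0$. By \eqref{eq:B} this is the ideal sheaf of $B_0$. The claim follows, since $\det X$ vanishes on $B_0$.

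By Bertini's theorem a general member of the system is smooth away from $B_0$. At a point $x \in B_0$ the differentials of the cubics span the conormal space of $B_0$ in $Q_0$, so the members singular at $x$ have codimension two. As $B_0$ is a curve, a general member is smooth along $B_0$ too. A general member has $\lambda \neq 0$ and $\beta \neq 0$, hence it is $Y_{0,b}$ for some $b \neq 0$.
\end{proof}

\section{Nikulin surfaces of genus 8 and inversion of matrices}

Fix $(a,b) \in \mathbb U$ and write $Y := Y_{a,b}$ and $B := B_a$. As a smooth complete intersection of a quadric and a cubic in $P_a \cong \mathbf P^4$, the surface $Y$ is K3. If $H$ is its hyperplane class, then
$$
H^2 = 6, \qquad HB = 4, \qquad B^2 = -2.
$$
Let $f_1 := \ell_a(X)$, $f_2 := \ell_a(X^\#)$ and $f_3 := F_b(X)$ be the equations of $Y$. From \eqref{eq:adj} we get
\begin{equation} \label{eq:swap}
f_1(X^\#) = f_2(X), \quad f_2(X^\#) = (\det X) f_1(X), \quad f_3(X^\#) = (\det X) f_3(X).
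\end{equation}
Let $O \subset \mathbf P^5$ be the open set of invertible matrices. It carries the involution
$$
j: O \to O, \qquad j[X] := [X^{-1}] = [X^\#].
$$

\begin{lemma} \label{involution}
$Y \cap O$ is dense in $Y$, and $j$ induces a biregular involution $\iota \neq \mathrm{id}$ of $Y$. One has $\iota^*H \sim 2H - B$ and $H \cdot \iota^*H = 8$.
\end{lemma}

\begin{proof}
If $\det X$ vanished on $Y$, then $\rho_a(1,0)$ would be a scalar multiple of $\rho_a(1,b)$. This is impossible, since $\rho_a$ is injective and $b \neq 0$. So $Y \cap O$ is dense in $Y$, and by \eqref{eq:swap} it is preserved by $j$.

By \eqref{eq:B} the entries of $X^\#$ cut on $Y$ exactly the Cartier divisor $B$. Hence they generate $\mathcal O_Y(2H - B)$ and define a morphism $\iota: Y \to Y$, which agrees with $j$ on $Y \cap O$. By density $\iota^2 = \mathrm{id}$. Finally $H \cdot \iota^*H = 12 - 4 = 8 \neq H^2$, so $\iota \neq \mathrm{id}$.
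\end{proof}

\begin{lemma} \label{symplectic}
$\iota$ is symplectic.
\end{lemma}

\begin{proof}
Let $\Omega$ be a nonzero section of the trivial line bundle $\omega_{\mathbf P^5}(6)$. The $5$-form $\eta := \Omega / (\det X)^2$ has no zeros or poles on $O$. Since $\det X$ is irreducible, the units on $O$ are constant, so $j^*\eta = c\,\eta$ for some $c \in k$. Now $j$ fixes $[I]$, and its differential there is $-\mathrm{id}$ because $(I + tX)^{-1} \equiv I - tX$ modulo $t^2$. Hence $c = (-1)^5 = -1$.

By \eqref{eq:adj} and \eqref{eq:swap} the function $f_1f_2f_3/(\det X)^2$ is $j$-invariant. Therefore
$$
\theta := \frac{\Omega}{f_1f_2f_3}
$$
satisfies $j^*\theta = -\theta$. The divisors $f_i = 0$ meet transversally along $Y$, and the iterated Poincar\'e residue of $\theta$ along them is a nonzero regular $2$-form $\omega$ on $Y$. This residue is alternating in the order of the divisors. By \eqref{eq:swap}, $j$ exchanges the first two divisors and preserves the third. The two signs cancel, so $\iota^*\omega = \omega$ on $Y \cap O$, and hence on $Y$.
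\end{proof}

Theorem \ref{nikulin} now provides a K3 surface $S$, a branch divisor $N \sim 2M$ and the maps
$$
\begin{CD}
Y @<{\epsilon}<< \tilde Y @>{\pi}>> S.
\end{CD}
$$
We define $L := \pi_*\epsilon^*H$, so that
\begin{equation} \label{eq:L}
\pi^*L \sim \epsilon^*(H + \iota^*H).
\end{equation}
The class $H + \iota^*H$ is ample, with self-intersection $6 + 16 + 6 = 28$. Hence $L$ is nef, it is orthogonal to each $N_i$, and $L^2 = 14$. Since $14$ is squarefree, $L$ is primitive. We have proved the first part of Theorem II:

\begin{theorem} \label{construction}
For every $(a,b) \in \mathbb U$ the triple $(S, \mathcal O_S(L), \mathcal O_S(M))$ is a Nikulin surface of genus $8$.
\end{theorem}

\section{The rationality of $\mathcal F^N_8$}

The surfaces $Y_{a,b}$ form a smooth family over $\mathbb U$, with an involution whose fixed locus is \'etale over $\mathbb U$. So the previous construction works in families and defines a $G$-invariant morphism
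$$
m: \mathbb U \to \mathcal F^N_8.
$$
We first determine its fibres. Assume $m(a,b) = m(a',b')$, and mark with a prime the objects attached to $(a',b')$. The divisor $N$ is the only member of $\vert 2M \vert$, and $M$ and $N$ determine the double cover $\pi$. Hence an isomorphism of the two triples lifts to the double covers. Contracting the ramification curves and using \eqref{eq:L}, we obtain an isomorphism $\phi: Y \to Y'$ such that
\begin{equation} \label{eq:phi}
\phi \circ \iota = \iota' \circ \phi, \qquad \phi^*(H' + \iota'^*H') \sim H + \iota^*H.
\end{equation}

\begin{lemma} \label{class}
Either $\phi^*H' \sim H$ or $\phi^*H' \sim \iota^*H$.
\end{lemma}

\begin{proof}
Put $D_1 := \phi^*H' - H$ and $D_2 := \phi^*H' - \iota^*H$. By \eqref{eq:phi} and Lemma \ref{involution}, each of the classes $\phi^*H'$, $H$, $\iota^*H$ has square $6$ and has degree $14$ with respect to the ample class $H + \iota^*H$. So $D_1$ and $D_2$ have degree zero, and
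$$
D_1^2 + D_2^2 = 4 \cdot 6 - 2 \cdot 14 = -4.
$$
Thus $D_i^2 \geq -2$ for some $i$. By Riemann--Roch, $\mathcal O_Y(D_i)$ or its dual has a nonzero section. Since its degree is zero, $D_i \sim 0$.
\end{proof}

\begin{proposition} \label{fibres}
The nonempty fibres of $m$ are the orbits of $G$ in $\mathbb U$.
\end{proposition}

\begin{proof}
Replacing $\phi$ by $\phi \circ \iota$ if necessary, we can assume $\phi^*H' \sim H$. Complete intersections are linearly normal, so $\phi$ extends to a projective isomorphism $P_a \to P_{a'}$. By Lemma \ref{involution} we have $\phi^*B' \sim 2H - \iota^*H \sim B$. Since $B$ is irreducible and $B^2 < 0$, it follows that $\phi(B) = B'$.

The resulting isomorphism of smooth conics $C_a \to C_{a'}$ is induced by some $g \in \GL(3)$. The projective maps $\phi$ and $[X] \mapsto [gXg^t]$ agree on the irreducible curve $B$, which spans $P_a$. Hence they agree on $P_a$.

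Let $h := (g^t)^{-1}$. For $[X] \in Y \cap O$ the relation $\phi = \iota' \circ \phi \circ \iota$ reads
$$
[gXg^t] = [(gX^{-1}g^t)^{-1}] = [hXh^t].
$$
By density the two outer terms are equal on all of $Y$, and in particular on $B$. So $[gv] = [hv]$ for every $[v] \in C_a$, and therefore $g$ and $h$ are proportional. This says that $g^tg$ is a scalar matrix. Rescaling $g$ we get $g^tg = I$, and changing its sign if necessary we get $g \in G$.

Thus the pairs $g \cdot (a,b)$ and $(a',b')$ define the same surface in $\mathbf P^5$. It remains to see that $Y_{a,b} \subset \mathbf P^5$ determines $(a,b) \in \mathbb U$. Its linear span is $P_a$, which determines $\ell_a$ because $\ell_a(I) = 3$. Hence it determines $a$ and $Q_a$. Then the divisor $Y_{a,b} \subset Q_a$ determines $\rho_a(1,b)$ up to a scalar, and the injectivity of $\rho_a$ gives $b$.
\end{proof}

Next we pass from $G$ to a finite group. By self-duality we can identify the representation $V_4^* \oplus V_8^*$ with $E_0 \oplus V_8$. Let $\Delta \subset E_0$ be the $2$-dimensional space of diagonal matrices. Let $\Gamma \subset G$ be the group of the $24$ signed permutation matrices of determinant $1$. It acts on the $11$-dimensional space
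$$
\mathbb W := \Delta \oplus V_8.
$$

\begin{lemma} \label{slice}
$m$ induces a birational map $\mathbb W / \Gamma \dashrightarrow \mathcal F^N_8$.
\end{lemma}

\begin{proof}
A symmetric matrix with distinct eigenvalues has three mutually orthogonal eigenlines. They span $k^3$, so none of them is isotropic, and the matrix is diagonalized by an element of $G$. Hence $G \cdot \mathbb W$ is dense in $E_0 \oplus V_8$. Since $\mathbb U$ is open, nonempty and $G$-invariant, it meets $\mathbb W$.

If $g \in G$ carries a diagonal matrix with distinct eigenvalues to a diagonal matrix, then $g$ permutes the coordinate axes, that is, $g \in \Gamma$. By Proposition \ref{fibres} the map $\mathbb W / \Gamma \dashrightarrow \mathcal F^N_8$ is therefore injective on a dense open set. Both varieties are irreducible of dimension $11$, the second by Theorem \ref{moduli}. As the characteristic is zero, the map is birational.
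\end{proof}

In particular $m$ is dominant. Together with Proposition \ref{fibres}, this proves the second part of Theorem II.

\begin{lemma} \label{invariants}
$\mathbb W / \Gamma$ is rational.
\end{lemma}

\begin{proof}
Let $T \subset V_8$ be the subspace with basis $u_1u_2u_3 \cdot u_i$, $i = 1,2,3$. An element $\gamma \in \Gamma$ multiplies $u_1u_2u_3$ by the product $e = \pm 1$ of its nonzero entries. So it preserves $T$ and acts on it by the matrix $e\gamma$. This is a signed permutation matrix with an even number of minus signs, and it determines $\gamma$ because $\det \gamma = 1$. Hence $\Gamma$ acts faithfully on $T$, as the group of all $24$ such matrices.

Let $K := k(T) = k(t_1,t_2,t_3)$, where the $t_i$ are the coordinates in this basis. The polynomials invariant under even sign changes are generated by $t_1^2$, $t_2^2$, $t_3^2$ and $t_1t_2t_3$. Taking symmetric functions we find
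$$
K^\Gamma = k(t_1^2 + t_2^2 + t_3^2, \ \ t_1^2t_2^2 + t_1^2t_3^2 + t_2^2t_3^2, \ \ t_1t_2t_3),
$$
which is purely transcendental over $k$.

Choose a $\Gamma$-invariant decomposition $\mathbb W = T \oplus T'$, so that $\dim T' = 8$. The Galois group $\Gamma$ of $K/K^\Gamma$ acts semilinearly on the $K$-vector space $K \otimes_k (T')^* \subset k(\mathbb W)$. By Galois descent (Hilbert's Theorem 90) this space has a basis $y_1, \dots, y_8$ of invariant elements. Then $k(\mathbb W) = K(y_1, \dots, y_8)$, and
$$
k(\mathbb W)^\Gamma = K^\Gamma(y_1, \dots, y_8)
$$
is purely transcendental over $k$.
\end{proof}

\begin{remark} \rm
The faithful summand $T$ has to involve $V_8$, since the four diagonal elements of $\Gamma$ act trivially on $\Delta$. In other words, the stabilizer in $G$ of a general plane conic is $(\mathbb Z/2)^2$. In Lemma 7.3 of the arXiv version of \cite{V} this stabilizer is taken to be trivial, so the descent of a projective bundle which concludes that proof needs an additional argument. The proof above does not use such a descent.
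\end{remark}

Lemmas \ref{slice} and \ref{invariants} together give Theorem I.

\begin{theorem}
$\mathcal F^N_8$ is a rational variety.
\end{theorem}

\begin{thebibliography}{KLV}

\bibitem[B]{B} C. B\"ohning, {\it The rationality problem in invariant theory}, arXiv:0904.0899.

\bibitem[BK]{BK} F. A. Bogomolov, P. I. Katsylo, {\it Rationality of some quotient varieties}, Mat. Sb. 126(168) (1985), 584--589.

\bibitem[D]{D} I. Dolgachev, {\it Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996), 2599--2630.

\bibitem[FV]{FV} G. Farkas, A. Verra, {\it Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. 354 (2012), 465--496; arXiv:1104.0273.

\bibitem[FV1]{FV1} G. Farkas, A. Verra, {\it Prym varieties and moduli of polarized Nikulin surfaces}, Adv. Math. 290 (2016), 314--328; arXiv:1503.05967.

\bibitem[GS]{GS} A. Garbagnati, A. Sarti, {\it Projective models of K3 surfaces with an even set}, Adv. Geom. 8 (2008), 413--440; arXiv:math/0611182.

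\bibitem[vGS]{vGS} B. van Geemen, A. Sarti, {\it Nikulin involutions on K3 surfaces}, Math. Z. 255 (2007), 731--753; arXiv:math/0602015.

\bibitem[K]{K} P. I. Katsylo, {\it Rationality of fields of invariants of reducible representations of the group $\mathrm{SL}_2$}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1984), no. 5, 77--79.

\bibitem[KLV]{KLV} A. L. Knutsen, M. Lelli-Chiesa, A. Verra, {\it Moduli of non-standard Nikulin surfaces in low genus}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 361--384; arXiv:1802.01201.

\bibitem[Ma]{Ma} J. Malbon, {\it Automorphisms of Fano threefolds of rank 2 and degree 28}, arXiv:2405.08165.

\bibitem[N]{N} V. V. Nikulin, {\it Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979), 75--137.

\bibitem[P]{P} Yu. Prokhorov, {\it G-Fano threefolds, II}, Adv. Geom. 13 (2013), 419--434; arXiv:1101.3854.

\bibitem[V]{V} A. Verra, {\it Geometry of genus 8 Nikulin surfaces and rationality of their moduli}, in: K3 surfaces and their moduli, Progr. Math. 315, Birkh\"auser, 2016, 345--364; arXiv:1509.03364.

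\end{thebibliography}

\end{document}
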